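\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

\title[Theta divisors whose Gauss map is not finite]{Sharp dimension bounds for theta divisors whose Gauss map is not finite}
\author{Claude}
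\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auffarth and Codogni showed that if a principally polarized abelian $g$-fold contains an abelian subvariety of dimension $n\leq g/2$ and degree $2\leq\delta\leq n$, then, under a hypothesis on the singular locus, the Gauss map of its theta divisor has a fiber of dimension at least $g-2n+1$. We raise this bound to $g-n-\delta+1$, which is optimal for all $g$, $n$ and $\delta$. We remove the hypothesis for the Gauss map on the conormal variety. For the classical Gauss map we remove it when $\delta\leq4$, and for the types $(1,\dots,1,2,\dots,2)$, where we also obtain positive-dimensional fibers in degrees up to $2^{n-1}$. Finally, we prove that the locus in $\A_g$ where the Gauss map has a positive-dimensional fiber has codimension exactly $g$, and we describe its largest components.
\end{abstract}

\maketitle

\section{Introduction}

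This note addresses two questions about principally polarized abelian varieties (ppavs) whose Gauss map has a fiber of positive dimension. The first is how large a fiber is forced by an abelian subvariety of given dimension and degree; Theorem \ref{main} gives the optimal form of the bound found by R. Auffarth and G. Codogni in \cite{AC}. The second is how many such ppavs there are; Theorem \ref{moduli} computes the dimension of their locus, which for $g\geq5$ is larger than that of any family in \cite{AC}.

We work over the complex numbers. Let $(A,\Theta)$ be a ppav of dimension $g$. By translating tangent hyperplanes to the origin one gets the Gauss map
$$\G\colon\Theta\smallsetminus\Sing(\Theta)\longrightarrow\PP(T_0A^\vee)\cong\PP^{g-1}.$$
The closure $\Lambda\subset\Theta\times\PP^{g-1}$ of its graph is the projectivized conormal variety of $\Theta$. The second projection $\Gb\colon\Lambda\to\PP^{g-1}$ is a proper version of the Gauss map, cf.\ \cite{Kr}. We regard the fibers of both maps as subsets of $\Theta$; each fiber of $\G$ is contained in the corresponding fiber of $\Gb$.

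\vspace{0.3cm}

We now state the results. For an abelian subvariety $X\subseteq A$ we put $\LL_X=\mathcal{O}_A(\Theta)|_X$, and we call $h^0(X,\LL_X)$ the degree of $X$. As in \cite{AC}, we write $\A^\delta_{n,g-n}\subset\A_g$ for the locus of ppavs having an abelian subvariety $X$ of dimension $n$ and degree $\delta$, and $Y$ for the complementary subvariety. This locus has codimension $n(g-n)$. For $2\leq\delta\leq n\leq g/2$, the main theorem of \cite{AC} says that $\Theta$ contains translates of $X$ and $Y$, that $\dim\Sing(\Theta)\geq g-2\delta$, and that $\G$ has a fiber of dimension at least $g-2n+1$, provided that $n=2$ or that \emph{no} translate of $Y$ lies in $\Sing(\Theta)$.

We prove the following.

\begin{theorem}\label{main}
Let $(A,\Theta)\in\A^\delta_{n,g-n}$ with $\delta\geq2$ and $n\leq g/2$, let $X$ and $Y$ be as above, and put $r=\min(n,\delta)$. Assume that $\delta\leq n$, or that $\LL_X$ has type $(1,\dots,1,2,\dots,2)$ with at least one entry equal to $1$. Then:
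\begin{enumerate}
\item\label{i1} $\Theta$ contains translates of $X$ and of $Y$, and $\dim\Sing(\Theta)\geq g-2r$.
\item\label{i2} $\Gb$ has a fiber of dimension at least $g-n-r+1$.
\item\label{i3} $\G$ has a fiber of dimension at least $g-n-r+1$ as soon as
\begin{equation}\tag{R}\label{R}
\text{some translate of $Y$ lies in $\Theta$ but not in $\Sing(\Theta)$.}
\end{equation}
Condition \eqref{R} always holds if $\delta\leq4$ or if $\LL_X$ has type $(1,\dots,1,2,\dots,2)$.
\end{enumerate}
Moreover, the bound is optimal in the whole range of \cite{AC}:
\begin{enumerate}\setcounter{enumi}{3}
\item\label{i4} For all $2\leq\delta\leq n\leq g/2$ there is a member of $\A^\delta_{n,g-n}$, with $\Theta$ irreducible, for which the largest fibers of $\G$ and of $\Gb$ have dimension exactly $g-n-\delta+1$.
\end{enumerate}
\end{theorem}

For instance, when $\delta=2$ and $g=2n$ we find fibers of dimension $n-1$, where \cite{AC} finds curves. Item (\ref{i1}) is due to \cite{AC} when $\delta\leq n$. We have not been able to decide whether \eqref{R} holds in all the remaining cases, where $5\leq\delta\leq n$. In those cases our unconditional statement concerns $\Gb$ only.

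The largest family in Theorem \ref{main} has codimension $2g-4$, and it is asked in \cite{AC} whether there are other examples. Let $\mathcal{F}_g\subset\A_g$ be the constructible set of ppavs such that $\Theta$ is irreducible and $\G$ has a fiber of positive dimension. Let $\mathcal{D}_g$ be the set of ppavs with $\Theta$ irreducible that contain an elliptic curve of degree $2$, with complement $Y$, such that the pencil $|\LL_Y|$ has a base point at which exactly one member is singular.

\begin{theorem}\label{moduli}
For $g\geq4$ we have $\mathcal{D}_g\subseteq\mathcal{F}_g$, and both sets have codimension exactly $g$ in $\A_g$. For $g\geq5$, the set $\mathcal{F}_g\smallsetminus\mathcal{D}_g$ has codimension at least $g+1$.
\end{theorem}

\subsection*{Relation with the Andreotti-Mayer loci and with base loci}
The loci $\A^\delta_{n,g-n}$ were studied by O. Debarre \cite{Deb} as a source of components of the Andreotti-Mayer loci. He determined $\Sing(\Theta)$ for the general member when $\delta\leq n$ and the non-trivial part of the type is $(2)$, $(3)$ or $(2,2)$, and C. Podelski \cite{Pod} used this to compute the degree of the Gauss map. For item (\ref{i4}) we need a weaker description, but for every $\delta$. We obtain it from a degeneration similar to that of \cite{DHS}.

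Condition \eqref{R} says that some member of $|\LL_X|$ is smooth at some base point. If it fails and $\delta\leq n$, then $\dim\Sing(\Theta)\geq g-\delta$. The case $\delta=2$ is therefore governed by the theorem of Ein and Lazarsfeld \cite{EL}, and the case $\delta=3$ by the recent characterization of hyperelliptic Jacobians in \cite{HJ,MP}. Our argument uses neither, and it reaches $\delta=4$. Note that the base scheme can be nowhere reduced already for $\delta=n=3$, see \cite{HJ}. Base points of polarizations of type $(1,2,\dots,2)$ were studied in \cite{NR}. The proof of Theorem \ref{moduli} uses the heat equation in the manner of \cite{AM,CV}.

\section{Proof of the main theorem}

We begin with some standard facts on complementary subvarieties, see \cite[Section 9]{Deb} and \cite[Section 12.1]{BL}. The addition map $\pi\colon X\times Y\to A$ is an isogeny, and its kernel is the graph of an anti-symplectic isomorphism $K(\LL_X)\cong K(\LL_Y)$. Conversely, every such isomorphism defines a ppav. An equation of $\pi^*\Theta$ is
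\begin{equation}\label{theta}
\theta(x,y)=\sum_{i=1}^\delta\tau_i(x)\mu_i(y)=\langle\tau(x),\mu(y)\rangle,
\end{equation}
where $(\tau_i)$ and $(\mu_i)$ are \emph{bases} of $H^0(X,\LL_X)$ and $H^0(Y,\LL_Y)$. If $X$ and $Y$ are simple and non-isogenous, they are the only non-zero proper abelian subvarieties of $A$, and $\Theta$ is irreducible when $\delta\geq2$ \cite[Section 2]{AC}.

Let $B_X$ and $B_Y$ be the base loci of $|\LL_X|$ and $|\LL_Y|$. The \emph{rank} of a point $x\in B_X$ is the dimension $\rho(x)$ of the span of $d\tau_1(x),\dots,d\tau_\delta(x)$. Thus $\rho(x)\leq r$. The next lemma also holds with $X$ and $Y$ exchanged.

\begin{lemma}\label{rank}
The translate $x+Y$ lies in $\Theta$ if and only if $x\in B_X$. In this case it lies in $\Sing(\Theta)$ if and only if $\rho(x)=0$. If $\rho(x)>0$, its image under $\G$ spans a projective space of dimension $\rho(x)-1$.
\end{lemma}

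\begin{proof}
The vectors $\mu(y)$ span $\C^\delta$, and $d\theta(x,y)=\sum_i\mu_i(y)\,d\tau_i(x)$ for $x\in B_X$.
\end{proof}

So \eqref{R} means that $|\LL_X|$ has a base point of positive rank. In that case $\G$ maps an open subset of $x+Y$ into a projective space of dimension at most $r-1$. This proves the first assertion of item (\ref{i3}).

\begin{remark}
This assertion holds over any algebraically closed field. Indeed, on a translate of $Y$ contained in $\Theta$, the derivatives of an equation of $\Theta$ are sections of a line bundle with $h^0=\delta$, and the derivatives along $Y$ vanish.
\end{remark}

We next verify \eqref{R} for the special types. The identity used in the proof is a form of Riemann's addition formula; compare \cite{GSM}.

\begin{lemma}\label{two}
A polarization of type $(1,\dots,1,2,\dots,2)$ with at least one entry equal to $1$ has a base point of positive rank.
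\end{lemma}

\begin{proof}
Let $n$ be the dimension and $k<n$ the number of entries equal to $2$. Write the variety as $\C^n/(\Z^n+\Omega D\Z^n)$, where $\Omega$ lies in the Siegel space $\HH_n$ and $D=\mathrm{diag}(2,\dots,2,1,\dots,1)$. Let $\vartheta$ be the Riemann theta function of $\Omega$. After a translation, the functions $\vartheta(z+\gamma/2)$ with $\gamma\in\{0,1\}^k\times\{0\}^{n-k}$ form a basis of sections.

Let $e=(0,\dots,0,1)$ and $S=\{\beta\in\{0,1\}^n:\beta_n=1\}$. For $\beta\in S$ put $x_\beta=(\Omega e+\beta)/2$. Up to a nowhere vanishing factor, $\vartheta(z+x_\beta)$ is the odd function
$$\vartheta_\beta(z)=\sum_{m\in\Z^n+e/2}\exp\bigl(\pi i\,m^t\Omega m+2\pi i\,m^t(z+\beta/2)\bigr).$$
Modulo $2$, the set $S$ is stable under addition of the vectors $\gamma$. Hence every $x_\beta$ is a base point.

Put $f_\sigma(z)=\sum_{a\in\sigma+2\Z^n}\exp(\pi i\,a^t\Omega a/2+2\pi i\,a^tz)$. Multiplying the series, and taking the sum and the difference of the two indices as new indices, we get
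$$\sum_{\beta\in S}\vartheta_\beta(z+w)\vartheta_\beta(z-w)=2^{n-1}\bigl(f_0(z)f_e(w)-f_e(z)f_0(w)\bigr).$$
If all the $x_\beta$ had rank zero, the left side would vanish to order two along $z=w$. Then $f_0\,df_e=f_e\,df_0$, so $f_0$ and $f_e$ would be proportional. This is impossible, since their Fourier series have disjoint supports.
\end{proof}

We can now prove item (\ref{i1}). Both $B_X$ and $B_Y$ are non-empty: by ampleness if $\delta\leq n$, and otherwise by Lemma \ref{two}, since $K(\LL_X)\cong K(\LL_Y)$ and $\dim Y\geq n$. This gives the translates. If $\delta\leq n$, then $\pi^*\Theta$ is singular along $B_X\times B_Y$, which has dimension at least $g-2\delta$. In any case, for $x\in B_X$ the equation $d\theta(x,y)=0$ amounts to the vanishing of $n$ sections of $\LL_Y$. Its solutions form a set of dimension at least $g-2n$.

\subsection{The conormal variety.}
The conormal variety is Lagrangian, so all its subvarieties are isotropic \cite[Proposition 1.3.30]{CG}. In other words:
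\begin{equation}\label{isotropy}
\begin{gathered}
\text{if $\Lambda'\subseteq\Lambda$ is irreducible with image $F\subseteq A$,}\\
\text{then $T_aF\subseteq H$ for general $(a,H)\in\Lambda'$.}
\end{gathered}
\end{equation}
In particular, an irreducible subvariety of $\Gb^{-1}(H)$ lies in a translate of an abelian subvariety whose tangent space is contained in $H$.

We prove item (\ref{i2}). If $\delta>n$, it follows from Lemmas \ref{rank} and \ref{two}, so assume $\delta\leq n$ and fix $x\in B_X$. Apply \eqref{isotropy} to the components of the preimage of $x+Y$ in $\Lambda$. We find a dense open set $Y^\circ\subseteq Y\smallsetminus B_Y$ such that $T_0Y\subseteq H$ whenever $y\in Y^\circ$ and $(x+y,H)\in\Lambda$.

For $y\in Y^\circ$, let $D_y\subset X$ be the divisor of $\theta(\cdot,y)$. It passes through $x$. Since $\pi^*\Theta$ is reduced, we can fix $y\in Y^\circ$ with $D_y$ reduced. Choose smooth points $x_k$ of $D_y$ that converge to $x$, and whose tangent hyperplanes converge to some $H'\subset T_0X$.

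Let $y'\in Y^\circ$ be any point with $D_{y'}=D_y$. Then $x_k+y'$ is a smooth point of $\Theta$, and its tangent hyperplane contains $T_{x_k}D_y$. Any limit of these hyperplanes contains $H'$. It also contains $T_0Y$, by the choice of $Y^\circ$. Therefore $x+y'$ lies in the fiber of $\Gb$ over $H'\oplus T_0Y$. These points $y'$ form a non-empty fiber of $\mu\colon Y^\circ\to\PP^{\delta-1}$, which has dimension at least $g-n-\delta+1$. This proves item (\ref{i2}).

\subsection{Degree at most four.}
Let $Z$ be a cycle class of codimension $c$ on a ppav $(A,\Theta)$, and put $k=g-c$. The class $Z$ defines the Hermitian form $\eta\mapsto i^{k^2}\int_Z\eta\wedge\overline{\eta}$ on $H^0(A,\Omega^k_A)$. This form determines the cohomology class of $Z$, and it is positive semidefinite if $Z$ is effective. By the \emph{eigenvalues} of $Z$ we mean the eigenvalues of this form with respect to the form defined by $\Theta^c/c!$.

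\begin{lemma}\label{integers}
The eigenvalues of an integral cycle $Z$ are algebraic integers. If $\sigma$ is a field automorphism of $\C$, it carries them to the eigenvalues of the conjugate cycle $Z^\sigma$ on $(A^\sigma,\Theta^\sigma)$.
\end{lemma}

\begin{proof}
They are the eigenvalues of the endomorphism $\Phi$ of $H^0(A,\Omega^k_A)$ defined by
$$[Z]\cup\eta=\frac{[\Theta]^c}{c!}\cup\Phi(\eta)\quad\text{in }H^c(A,\Omega^g_A).$$
This definition is algebraic, which gives the second assertion. Let $*\colon H^{g+c}(A,\Z)\to H^k(A,\Z)$ be Poincar\'e duality followed by the isomorphism $\bigwedge^kH_1\cong\bigwedge^kH^1$ given by the principal polarization. A computation in a symplectic basis shows that $*\bigl(\frac{[\Theta]^c}{c!}\cup\eta\bigr)=\pm\eta$ for primitive classes $\eta$ of degree $k$, with a sign independent of $\eta$. Holomorphic forms are primitive. Hence $\pm\Phi$ is a restriction of the complexification of the endomorphism $\eta\mapsto*([Z]\cup\eta)$ of $H^k(A,\Z)$.
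\end{proof}

The following proposition completes the proof of item (\ref{i3}).

\begin{proposition}
If $2\leq\delta\leq\min(n,4)$, then $|\LL_X|$ has a base point of positive rank.
\end{proposition}

\begin{proof}
Suppose that all base points have rank zero. Let $c\leq\delta$ be the codimension of $B_X$, and let $B$ be the reduced union of its components of codimension $c$. As $B$ is invariant under $K(\LL_X)$, we have $B\times Y=\pi^*Z$ for a non-zero effective cycle $Z$ on $A$.

Any $c$ general members of $|\LL_X|$ meet properly, and each is singular along $B$. So $c_1(\LL_X)^c-2^c[B]$ is an effective class, and hence so is $\pi^*([\Theta]^c-2^c[Z])$. The eigenvalues of $Z$ thus lie in $[0,c!/2^c]$, and they are not all zero. Our assumption is preserved by automorphisms of $\C$. By Lemma \ref{integers}, each non-zero eigenvalue $\lambda$ is then an algebraic integer with all its conjugates in $(0,c!/2^c]$.

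If $c\leq3$, then $c!/2^c<1$ and no such $\lambda$ exists. So $c=\delta=4$, and the conjugates of $\lambda$ lie in $(0,3/2]$. The norm of $\lambda-1$ has absolute value less than $1$, so $\lambda=1$.

The base scheme is now a complete intersection, and $c_1(\LL_X)^4$ is a combination with positive coefficients of all the components of $B$. Hence the forms defined on $X\times Y$ by $B\times Y$ and by $c_1(\LL_X)^4/4!$ have the same kernel. With respect to $\pi^*\Theta^4/4!$, both have only the eigenvalues $0$ and $1$; for the second form this is seen in unitary coordinates on $T_0X$ and $T_0Y$. So the two forms coincide, and $[B]=c_1(\LL_X)^4/4!$.

On the other hand, $[B]$ is the pull-back of an integral class on $X/K(\LL_X)$. If $\LL_X$ has type $(d_1,\dots,d_n)$, then $c_1(\LL_X)=\sum_id_i^{-1}\alpha_i\wedge\beta_i$ for a basis $(\alpha_i,\beta_i)$ of $H^1(X/K(\LL_X),\Z)$. Since some $d_i>1$, the class $c_1(\LL_X)^4/4!$ is not integral there. This is a contradiction.
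\end{proof}

\subsection{Optimality.}
Consider the ppavs with period matrix
\begin{equation}\label{period}
\begin{pmatrix}\Omega_X&N\\N^t&\Omega_Y\end{pmatrix},\qquad(\Omega_X,\Omega_Y)\in\HH_n\times\HH_{g-n},
\end{equation}
where $N$ has $1/\delta$ in its upper left corner and zeros elsewhere. The two coordinate subspaces give complementary abelian subvarieties $X$ and $Y$ of type $(1,\dots,1,\delta)$.

\begin{proposition}\label{good}
Let $2\leq\delta\leq n\leq g/2$. For $(\Omega_X,\Omega_Y)$ in a non-empty open set, all points of $B_X$ and $B_Y$ have rank $\delta$, and $\Sing(\Theta)\smallsetminus\pi(B_X\times B_Y)$ is finite.
\end{proposition}

\begin{proof}
\emph{Step 1: a degeneration.} Let $R$ and $R'$ be positive definite integral matrices of sizes $n-1$ and $g-n-1$ whose Delaunay cells are simplices. Fix $\omega,\omega'\in\HH_1$ and general vectors $a\in\C^{n-1}$, $b\in\C^{g-n-1}$. For small $\varepsilon\neq0$ put
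$$\Omega_X=\begin{pmatrix}\omega&a^t\\a&\frac{\log\varepsilon}{\pi i}R\end{pmatrix},\qquad
\Omega_Y=\begin{pmatrix}\omega'&b^t\\b&\frac{\log\varepsilon}{\pi i}R'\end{pmatrix}.$$
The abelian surface given by \eqref{period} for the pair $(\omega,\omega')$ contains complementary elliptic curves $E$, $E'$ of degree $\delta$. By \eqref{theta}, its theta function is $\vartheta(z,z')=\langle\phi(z),\psi(z')\rangle$, where the entries of $\phi$ and $\psi$ are bases of $H^0(\LL_E)$ and $H^0(\LL_{E'})$. Use multiplicative coordinates $t$, $u$ in the remaining directions of $X$, $Y$. Then the Riemann theta function of $A$ is $\theta=\langle\tau,\mu\rangle$, with
$$\tau=\sum_{v\in\Z^{n-1}}\varepsilon^{R(v)}t^v\phi(z+a\cdot v),\qquad
\mu=\sum_{w\in\Z^{g-n-1}}\varepsilon^{R'(w)}u^w\psi(z'+b\cdot w).$$

Mumford's construction \cite{Mum,AN} extends this family to a proper family over a disc, to which the invariant vector fields extend. The central fiber is a finite union of orbits, indexed by the Delaunay cells of $R\oplus R'$ up to translation. These cells are products of two simplices, whose sets of vertices we call $J$ and $K$. Near the corresponding orbit, $\tau$ and $\mu$ become holomorphic after division by the monomial of one vertex. On the orbit only the terms indexed by $J$ and $K$ survive:
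$$\tau=\sum_{j\in J}t_j\phi(p_j),\qquad\mu=\sum_{k\in K}u_k\psi(q_k).$$
Here $t_j,u_k\neq0$, and $z$, $z'$ and the ratios of the $t_j$ and of the $u_k$ are local coordinates on the orbit. The differences of the points $p_j\in E$, and those of the points $q_k\in E'$, are constant. They are general, because the vertices of a simplex are affinely independent.

In the total space, let $\Sigma$ be the zero set of $\theta$ and its derivatives along the invariant vector fields, and let $\mathcal{B}\subseteq\Sigma$ be the set $\tau=\mu=0$. Call a fiber \emph{good} if it meets $\Sigma\smallsetminus\mathcal{B}$ in a finite set, and if at each of its points in $\mathcal{B}$ the derivatives of $\tau$ span $\C^\delta$, as do those of $\mu$. Near such a point, the equations $\langle\partial\tau,\mu\rangle=\langle\tau,\partial\mu\rangle=0$ show that $\Sigma=\mathcal{B}$. By properness, being good is therefore an open condition, both in this family and over $\HH_n\times\HH_{g-n}$. It remains to show that the central fiber is good.

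\emph{Step 2: points of $\mathcal{B}$.} Suppose that $\sum t_j\phi(p_j)=0$. Any $\delta-1$ distinct points impose independent conditions on $|\LL_E|$, so $|J|\geq\delta$. The derivatives of $\tau$ span the same space as the vectors $\phi(p_j)$ and $\sum t_j\phi'(p_j)$. If the $\phi(p_j)$ do not span $\C^\delta$, then $|J|=\delta$ and $\sum p_j$ is the divisor of a section $\sigma$ of $\LL_E$. The linear relation among the $\phi(p_j)$ is then unique, and the residue theorem gives $t_j=c/\sigma'(p_j)$ with $c\neq0$. Thus $\sum t_j\sigma'(p_j)=c\delta\neq0$, so $\sum t_j\phi'(p_j)$ lies outside the hyperplane spanned by the $\phi(p_j)$. Hence the derivatives of $\tau$ span $\C^\delta$. The same argument applies to $\mu$. It follows that at a point of $\Sigma\smallsetminus\mathcal{B}$ both $\tau$ and $\mu$ are non-zero.

\emph{Step 3: the other points.} Let the differences vary, keeping the $p_j$ distinct and the $q_k$ distinct. Consider the variety of all $(p,q,[t],[u])$ which satisfy the equations of $\Sigma$ and have $\tau,\mu\neq0$. Let $W$ be a component that dominates the space of differences, whose dimension is $e=|J|+|K|-2$. We must show that $\dim W\leq e$.

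The function $\theta=\sum t_ju_k\vartheta(p_j,q_k)$ vanishes on $W$, and so do its derivatives along the fibers of the difference map. By generic smoothness, all its partial derivatives vanish on $W$. So the non-zero section $\sum u_k\vartheta(\cdot,q_k)$ has a double zero at every $p_j$, and $\sum t_j\vartheta(p_j,\cdot)$ has a double zero at every $q_k$. In particular $|J|,|K|\leq\delta/2$. Therefore the sections $\vartheta(\cdot,q_k)$ are independent, and so are the sections $\vartheta(p_j,\cdot)$.

Let $\alpha$, $\beta$, $\gamma$ be the dimensions of the images of $W$ under $p$, $q$ and $(p,q)$. Then $\alpha\leq|J|$, $\beta\leq|K|$ and $\gamma\geq\max(\alpha,\beta,e)$. For fixed general $q$, some $\gamma-\beta$ of the points $p_j$ are general. General double points impose independent conditions on a linear system on a curve, as long as it stays non-empty. Hence, for general $(p,q)$ in the image of $W$, the points $[u]$ and $[t]$ range in linear spaces of dimensions at most
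$$|K|-1-2(\gamma-\beta)\qquad\text{and}\qquad|J|-1-2(\gamma-\alpha),$$
and both numbers are non-negative. This gives $\dim W\leq e+2\alpha+2\beta-3\gamma$.

Suppose that $\dim W>e$. Then $3\gamma<2(\alpha+\beta)$, which implies $\gamma>0$ and $|J|+|K|\leq5$. By symmetry we may assume $|J|\leq2$, and then $\gamma=\alpha\leq2$. The curve $\vartheta=0$ is reduced and contains no fiber of $E\times E'\to E$, so the set $\vartheta=\partial_{z'}\vartheta=0$ is finite. As $\gamma>0$, the pairs $(p_j,q_k)$ do not all lie in this set. So $[t]$ ranges in a proper linear subspace of $\PP^{|J|-1}$. This forces $|J|=2$, with $[t]$ determined by $(p,q)$. Now $|K|=e\leq\gamma\leq2$, and the same argument shows that $|K|=2$ and that $[u]$ is determined by $(p,q)$. Then $\dim W=\gamma\leq2=e$, a contradiction.
\end{proof}

We finally prove item (\ref{i4}). Choose a point of the open set of Proposition \ref{good} with $X$ and $Y$ simple and non-isogenous. Then $\Theta$ is irreducible and \eqref{R} holds, so $\G$ has a fiber of dimension at least $g-n-\delta+1$.

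Conversely, let $F$ be a positive-dimensional component of $\Gb^{-1}(H)$. By \eqref{isotropy} it lies in a translate of $X$ or of $Y$. As $B_X$ and $B_Y$ have codimension $\delta$, we get $\dim(F\cap\Sing(\Theta))\leq g-n-\delta$. The derivatives of $\theta$ along $H$ vanish on $F$, so $F\cap\Sing(\Theta)$ is the zero set of a single section of the ample line bundle $\mathcal{O}_F(\Theta)$. Hence $\dim F\leq g-n-\delta+1$. This finishes the proof of Theorem \ref{main}.

\section{The Gauss map and elliptic curves}

In this section we prove Theorem \ref{moduli}. Put $h=g-1$. From now on $X$ is an elliptic curve of degree $\delta\geq2$, and $Y$ has dimension $h$. By Lemma \ref{rank}, the translate $X+y$ is contracted by $\G$ exactly when $y$ is a base point of $|\LL_Y|$ of rank one. In particular $\mathcal{D}_g\subseteq\mathcal{F}_g$.

\begin{example}\label{family}
Let $g\geq4$. Let $(Y',\Xi)$ be a ppav of dimension $h$ with a vanishing thetanull, so that the symmetric theta divisor $\Xi$ is singular at a $2$-torsion point $m$. The proof of Lemma \ref{two}, with $k=0$, shows that some $2$-torsion point $m'$ is a smooth point of $\Xi$. Let $Y\to Y'$ be the \'etale double cover on which $\Xi$ and $\Xi+m-m'$ become linearly equivalent. Their pull-backs span the complete linear system of a polarization of degree $2$, and the points over $m$ are base points of rank one.

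The thetanull locus is a divisor in $\A_h$, and the loci of non-simple ppavs have codimension at least $h-1\geq2$. So a very general $Y'$ is simple. Gluing $Y$ to an arbitrary elliptic curve with a polarization of degree $2$, we obtain a point of $\mathcal{D}_g$. Each ppav arises in at most countably many ways. Hence
$$\dim\mathcal{D}_g\geq(\dim\A_h-1)+1=\dim\A_g-g.$$
\end{example}

We turn to the upper bounds. Every point of $\A^\delta_{1,g-1}$ has a period matrix of the form \eqref{period}, by the classical normal form of Poincar\'e; see also \cite[Section 9]{Deb}. Write $\Omega=\Omega_Y$ and $T=T_0Y=\C^h$. We identify the tangent space of $\HH_h$ with $\Sym^2T$, so that its cotangent space is the space of quadratic forms on $T$. An element $P\in\Sym^2T$ defines a second order operator $\partial_P$ on $T$. We normalize the identification so that the heat equation takes the following form: the derivative of a theta function with respect to $\Omega$, in the direction $P$, is given by $\partial_P$. This applies to the Riemann theta function $\theta$ of $A$. It also applies to a basis of $V=H^0(Y,\LL_Y)$, made of translates of the Riemann theta function of $\Omega$ by constant vectors.

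We need two lemmas on quadratic forms.

\begin{lemma}\label{nondeg}
Let $h\geq3$, and let $\M\subset\HH_h$ be a smooth local branch of the preimage of an algebraic hypersurface of $\A_h$. At a general point of $\M$, the conormal quadratic form is non-degenerate.
\end{lemma}

\begin{proof}
Otherwise, after shrinking $\M$, the conormal form $Q$ has constant rank $\rho<h$. Let $S_\rho$ be the manifold of forms of rank $\rho$; its conormal space at $Q$ is $\Sym^2(\ker Q)$. The non-zero conormal vectors of $\M$ form a Lagrangian submanifold of $T^\vee\HH_h$ contained in $\HH_h\times S_\rho$. This submanifold is therefore tangent to the directions $\Sym^2(\ker Q)\times\{0\}$. Hence $\M$ contains a piece of the affine space $\Omega+\Sym^2(\ker Q)$ through each of its points $\Omega$.

By the Ax-Lindemann theorem \cite{PT}, the maximal irreducible algebraic subsets of the preimage of a subvariety of $\A_h$ are weakly special. So every point of $\M$ lies on a proper weakly special subvariety of positive dimension. Since $\mathrm{PSp}_{2h}$ is simple, no such subvariety passes through a Hodge generic point. Thus $\M$ is covered by countably many proper special subvarieties. One of them must be a hypersurface, and it is totally geodesic. But the real codimension of a proper totally geodesic submanifold of an irreducible symmetric space is at least the rank \cite{BO}, which here is $h\geq3$.
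\end{proof}

\begin{lemma}\label{forms}
Let $Q$ be a quadratic form, possibly zero, whose rank is not one. Let $f$ be a form of degree at least $3$ such that $\partial_w^2f=0$ whenever $Q(w)=0$. Then $f=0$.
\end{lemma}

\begin{proof}
The iterated derivatives of $f$ of degree $2$ vanish where $Q$ does, so they are multiples of $Q$. If $f\neq0$, we thus find a non-zero cubic whose first partials are multiples of $Q$. This cubic depends on a single variable, so $Q$ has rank one.
\end{proof}

The main step is the following.

\begin{proposition}\label{rankone}
Let $h\geq3$ and $\delta\geq2$. In the moduli space of abelian $h$-folds of type $(1,\dots,1,\delta)$, those having a base point of rank one form a constructible set of codimension at least $1$. If $h\geq4$ and $\delta\geq3$, the codimension is at least $2$.
\end{proposition}

\begin{proof}
Suppose that one of the bounds fails. Then there is a submanifold $\M\subset\HH_h$ with a holomorphic family $y(\Omega)$ of base points of rank one, and by Lemma \ref{nondeg} we may assume that we are in one of two cases:
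\begin{itemize}
\item $\M$ is open; in this case we put $Q=0$.
\item $\M$ is a hypersurface with non-degenerate conormal form $Q$, $h\geq4$ and $\delta\geq3$.
\end{itemize}
In both cases the tangent space of $\M$ is $Q^\perp$, and $Y$ is simple at a very general point of $\M$.

Let $V_j\subseteq V$ be the space of sections of order at least $j$ at $y(\Omega)$. Let $G_j\subseteq\Sym^jT^\vee$ be the space of their terms of degree $j$. After shrinking $\M$, these spaces form vector bundles. We have $G_0=0$ and $G_1=\C\ell$ for a linear form $\ell\neq0$ depending on $\Omega$. Put $H=\ker\ell$.

We identify a holomorphic family $s$ of sections with its Taylor series at $y(\Omega)$. By the heat equation, the derivative of this series in a direction $P\in Q^\perp$ is
\begin{equation}\label{heat}
\dot s=\partial_Ps+\partial_vs+s',\qquad\text{with }v=dy(P)\text{ and }s'\in V.
\end{equation}
If $s$ lies in $V_j$, then $\dot s$ has order at least $j$. It follows that $\partial_PG_j\subseteq G_{j-2}$.

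\emph{Step 1: we have $G_2\subseteq\C Q$, $G_j\subseteq\C\ell^j$ for odd $j$, and $G_j=0$ for even $j\geq4$.} The first inclusion follows from $G_0=0$.

If $f\in G_3$, then $\partial_wf\in\C Q$ for all $w\in H$. So the first partials of $f$ span a space of dimension at most $2$, and $f$ depends on two variables. Then $\partial_wf$ has rank at most $2$, so it vanishes for $w\in H$. Thus $f\in\C\ell^3$.

If $f\in G_4$, its second partials span a space of dimension at most $2$. So every cubic $\partial_wf$ depends on two variables, and $\partial_w^2f$ has rank at most $2$. When $Q(w)=0$ this quadric lies in $\C Q$, hence it is zero. Lemma \ref{forms} gives $f=0$.

For $j\geq5$ and $f\in G_j$ we use induction, applying Lemma \ref{forms} to $f$ if $j$ is even, and to $\partial_wf$ with $w\in H$ if $j$ is odd.

\emph{Step 2: weights.} In both cases $\dim G_1+\dim G_2<\delta$, so $V_3\neq0$. Let $m\geq3$ be maximal with $V_m\neq0$. By Step 1, $V_m$ is spanned by a section $s=\ell^m+\cdots$. Moreover $V_{m-1}=V_m$, unless $m=3$ and $V_2$ contains one further section $s_2=Q+\cdots$. In that case $Q|_H$ has rank at least $h-2\geq2$.

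Complete $\ell$ to coordinates $(\ell,\zeta_1,\dots,\zeta_{h-1})$ on $T$, with the $\zeta_i$ independent of $\Omega$, and write $s=\sum_ja_j(\zeta)\ell^j$. When $Y$ is simple, the image of $H$ is Zariski dense in $Y$, so $a_0\neq0$. Put
$$\kappa=\min_{j<m}\frac{\ord a_j}{m-j}.$$
After shrinking $\M$, this number is constant and $1<\kappa<\infty$. Give weight $\kappa$ to $\ell$ and weight $1$ to the $\zeta_i$. The terms of $s$ of lowest weight have weight $m\kappa$, and their sum is
$$\overline{s}=\ell^m+\sum_{j<m}\overline{a}_j(\zeta)\ell^j\neq\ell^m.$$

Let $P\in Q^\perp$ satisfy $\partial_P\ell^2=0$. Then the section $s'$ in \eqref{heat} lies in $V_{m-1}$. Also $\dot s=\sum\dot a_j\ell^j+\dot\ell\,\partial_\ell s$, and the terms of the first sum have weight at least $m\kappa$. So \eqref{heat} gives
\begin{equation}\label{weights}
\partial_Ps+\lambda(\zeta)\,\partial_\ell s+\partial_{v'}s+c\,s_2\equiv0\quad\text{modulo terms of weight}\geq m\kappa.
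\end{equation}
Here $\lambda$ is an affine function, $v'\in H$ and $c\in\C$, all depending on $P$. If there is no section $s_2$, we put $c=0$.

\emph{Step 3: we have $\overline{s}=\ell^m+\overline{a}_0$.} Let $w\in H$. Since $Q=0$ or $Q|_H\neq0$, we can choose $P\in Q^\perp$ with $\partial_P=\partial_\ell\partial_w+\partial_{P'}$ and $P'\in\Sym^2H$. The operator $\partial_\ell\partial_w$ lowers weights by $\kappa+1$, and the other operators in \eqref{weights} lower them by less. The part of lowest weight of $s_2$ is $Q|_H$. Hence $\partial_\ell\partial_w\overline{s}\in\C\,Q|_H$ for all $w\in H$. This gives $\overline{a}_j=0$ for $2\leq j<m$. If $\overline{a}_1$ were non-zero, it would be a cubic whose partials are multiples of $Q|_H$, which Lemma \ref{forms} excludes. Therefore
\begin{equation}\label{orders}
\ord a_0=m\kappa>3,\qquad\ord a_j>(m-j)\kappa\quad\text{for }1\leq j<m.
\end{equation}

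\emph{Step 4: the contradiction.} Take $P=w^2$, where $0\neq w\in H$ and $Q(w)=0$. We claim that $c=0$. Only the case $m=3$, $Q\neq0$ needs an argument. Let $f$ be the quartic term of $s$, and let $u\in T$ satisfy $Q(w,u)=0$. The quadratic terms of \eqref{heat}, for the directions $w^2$ and $wu$, give
$$\partial_w^2f\in-cQ+\C\ell^2,\qquad\partial_w\partial_uf\in\C Q+\C\ell^2.$$
Apply $\partial_u$ to the first relation and $\partial_w$ to the second. We get $c\,\partial_uQ\in\C\ell+\C\,\partial_wQ$. As $u$ varies, the forms $\partial_uQ$ span a space of dimension $h-1\geq3$. So $c=0$.

Now we read off two coefficients of \eqref{weights}. The coefficient of $\ell^{m-1}$ shows that
$$\partial_w^2a_{m-1}+m\lambda a_m+\partial_{v'}a_{m-1}$$
has order at least $\kappa$. Since $a_m(0)=1$, we get $\ord\lambda>\kappa-2$ from \eqref{orders}. The coefficient of $\ell^0$ shows that
$$\partial_w^2a_0+\lambda a_1+\partial_{v'}a_0$$
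has order at least $m\kappa$. Its last two summands have order greater than $m\kappa-2$, so $\partial_w^2\overline{a}_0=0$. This holds for all $w\in H$ with $Q(w)=0$. Lemma \ref{forms} gives $\overline{a}_0=0$, contrary to \eqref{orders}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
Let $W\subseteq\mathcal{F}_g$ be irreducible and locally closed, of codimension at most $g$ if $g\geq5$, and at most $3$ if $g=4$. In view of Example \ref{family}, it suffices to show that $W$ has codimension $g$ and that its very general point lies in $\mathcal{D}_g$. For $g=4$ this will mean that no such $W$ exists.

By \eqref{isotropy} all members of $W$ are non-simple, so $W$ lies in one of the countably many closed sets $\A^\delta_{n,g-n}$ with $n\leq g/2$ and $\delta\geq2$. The bound on the codimension forces $n=1$. Hence an open piece of $W$ lifts to a submanifold $\mathcal{N}\subseteq\HH_1\times\HH_h$ of codimension at most $1$. At a very general point of $\mathcal{N}$ the variety $Y$ is simple, so every irreducible curve contracted by $\G$ lies in a translate of $X$ or of $Y$. Such curves form countably many algebraic families. After shrinking $\mathcal{N}$, we thus have a holomorphic family of contracted curves $C$, lying either all in translates of $X$ or all in translates of $Y$.

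We exclude the second possibility by the argument with pencils of quadrics of \cite{CV}. Suppose that $C\subset x+Y$, with $x$ a holomorphic function on $\mathcal{N}$, and work at a very general point. Parametrize an open piece of $C$ as $x+y(t)$, holomorphically over $\mathcal{N}$. Since $Y$ is simple, the vectors $y'(t)$ span $T$. So $\G(C)$ is the hyperplane $T$. The section $\theta(x,\cdot)$ is non-zero, because $|\LL_X|$ has no base points, and it has some multiplicity $m\geq2$ at the points $y(t)$. We may assume that $m$ is constant.

Choose a partial derivative $\varphi$ of $\theta$ along $Y$, of order $m-2$, whose Hessian $Q_t\in\Sym^2T^\vee$ at $(x,y(t))$ is not identically zero. Both $\varphi$ and its first derivatives along $Y$ vanish at $(x,y(t))$, identically in $t$ and on $\mathcal{N}$. Differentiating in $t$, we get $Q_t(y'(t),\cdot)=0$. Next, let $P\in\Sym^2T$ be such that $(0,P)$ is tangent to $\mathcal{N}$ and $dx(0,P)=0$. Differentiating $\varphi=0$ in this direction and using the heat equation, we see that $P$ annihilates every $Q_t$. These $P$ form a subspace of codimension at most $2$, so the forms $Q_t$ span a space $U$ of dimension at most $2$. For general $t_1,t_2$, the forms $Q_{t_1}$ and $Q_{t_2}$ span $U$, and both vanish on the pair $(y'(t_1),y'(t_2))$. As the vectors $y'(t)$ span $T$, we conclude that $U=0$. This is a contradiction.

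So the curves $C$ are translates of $X$, and $|\LL_Y|$ has a base point of rank one at every point of $\mathcal{N}$. The image of $\mathcal{N}$ in $\HH_h$ has codimension at most $1$. By Proposition \ref{rankone}, $\mathcal{N}$ is not open, so $W$ has codimension exactly $g$. In particular $g\geq5$, and the same proposition gives $\delta=2$. Hence the very general point of $W$ lies in $\mathcal{D}_g$.
\end{proof}

Two questions remain open. Does every ample line bundle with at most $n$ independent sections on an abelian $n$-fold have a base point of positive rank? A positive answer would remove \eqref{R} from Theorem \ref{main} altogether. Also, for $g\geq5$, the proof above and Theorem \ref{main} show that the members of $\mathcal{F}_g$ having a fiber of dimension at least $2$ form a set of codimension between $g+1$ and $2g-4$. Is this codimension always $2g-4$?

\end{document}
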